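# The first-order probabilities of random perfect graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Müller and Noy proved that the probability of a first-order sentence on the uniformly random perfect graph need not converge. They asked whether a limit other than 0, 1/2 or 1 is possible. We determine exactly which sequences occur as such probabilities, up to o(1). It follows that the limits are precisely the limit-computable reals in [0,1], and that oscillation occurs in windows of length n/(ln n)^k for every k, but on no shorter scale. We also show that the least quantifier depth of a non-convergent sentence is four.

## 1. Introduction

Let $P_n$ be a uniformly random labelled perfect graph on $n$ vertices. For a first-order sentence $\varphi$ in the language $\{=,\sim\}$ of graphs, put
$$p_n(\varphi)=\Pr(P_n\models\varphi).$$
We write $[n]=\{0,\dots,n-1\}$ and $\log=\log_2$. "Whp" means with probability $1-o(1)$.

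### Previous results

Prömel and Steger [13] found the structure of almost all perfect graphs. McDiarmid and Yolov [9] turned this into a sampling scheme. They showed that the probability of containing a fixed induced subgraph tends to $0$, $1/2$ or $1$.

Müller and Noy [10] constructed a sentence whose probability has different limits along $\log^*n\equiv25$ and $\log^*n\equiv75\pmod{100}$. They also proved that distinguishing limit $0$ from limit $1$ is undecidable, and asked whether any sentence has a limit outside $\{0,1/2,1\}$. To my knowledge, these are the strongest previous results on $p_n(\varphi)$, and the question has remained open.

### New results

Let $(a_n)$ be a sequence in $[0,1]$.

* It is **slow** if, for some $k$,
$$\max\{|a_{n'}-a_n| : |n'-n|\le n/(\ln n)^k\}\longrightarrow0 .$$
* It is **simulable** if there are $d\ge1$ and a first-order sentence $\psi$ such that
$$a_n=\Pr\big(([n],<,+,\times,R)\models\psi\big)+o(1).$$
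Here $R$ is a uniformly random subset of $[n]^d$, and $+,\times$ are ternary relations.

Simulability is a computability condition that makes no reference to perfect graphs. It holds for every first-order probability in every random structure definable from arithmetic on $[n]$ and fair coins. Neither condition implies the other: $n\bmod 2$ is simulable but not slow, and only countably many constant sequences are simulable.

**Theorem 1.** There is a sentence $\varphi$ with $p_n(\varphi)=a_n+o(1)$ if and only if $(a_n)$ is slow and simulable.

In the terminology of Demin and Zhukovskii [4], this determines the *first-order complexity* of the random perfect graph.

**Corollary 2.** The sets of limit points of the sequences $(p_n(\varphi))$ are exactly the intervals $[\liminf r_i,\limsup r_i]$, where $(r_i)$ is a computable sequence of rationals in $[0,1]$. In particular, $a\in[0,1]$ is a limiting probability if and only if it is the limit of a computable sequence of rationals.

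This answers the question of Müller and Noy. Every rational in $[0,1]$ occurs, as do $1/\pi$ and some non-computable numbers.

**Corollary 3.** For every $k\ge1$ there is a sentence $\varphi$ such that the minimum and maximum of $p_{n'}(\varphi)$ over $n\le n'\le n+n/(\ln n)^k$ tend to $0$ and $1$, respectively. Conversely, for every $\varphi$ there is a $k$ for which the difference between this maximum and minimum tends to $0$.

**Theorem 4.** If $\varphi$ has quantifier depth at most $3$, then $p_n(\varphi)$ converges to $0$, $1/2$ or $1$. There is a sentence of quantifier depth $4$ with $\liminf p_n(\varphi)=0$ and $\limsup p_n(\varphi)=1$.

### Method

Slowness comes from the low sensitivity of bounded-depth circuits. Shelah [15] and Boppana and Spencer [2] used circuits in this way for random ordered graphs.

For the converse we start from an idea of [10], which follows Shelah and Spencer [16]: the common neighbourhood of a clique gives a small definable set, and other cliques code relations on it. We exponentiate this set twice and obtain arithmetic on $n^{\Theta(1)}$ numbers. A formula can then estimate $n$, and hence $a_n$. This requires parameters, and we show that all valid choices of parameters give nearly the same estimate. The sentence compares the estimate with an almost uniform random number that does not depend on the parameters.

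## 2. Tools

All our random graphs have the following form. There is a clique $C$ of *central* vertices. The remaining *side* vertices are partitioned into cliques called *blocks*, with no edges between different blocks. Each edge between a central and a side vertex is present independently with probability $1/2$.

In the random unipolar graph $G_n$, the size $m=|C|$ has probability proportional to $\binom nm2^{m(n-m)}B_{n-m}$, where $B_s$ is the Bell number. Given $m$, the set $C$ and the partition of its complement are uniform.

We use four published results.

**(T1)** (McDiarmid and Yolov [9, §2].) The graph $P_n$ is within total variation distance $o(1)$ of the graph obtained by choosing $G_n$ or its complement with a fair coin. Whp $m=n/2+O(\log n)$.

**(T2)** (Linial, Mansour and Nisan [8]; Boppana [1].) Suppose $f$ is computed by an unbounded fan-in AND/OR/NOT circuit of fixed depth and size $S\ge2$. Then, for uniform $\xi$,
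$$\sum_i\Pr\big(f(\xi)\ne f(\xi\oplus e_i)\big)=O((\log S)^c),$$
where $c$ depends only on the depth.

**(T3)** (Braverman [3].) For such a circuit, replacing independent fair input bits by $r$-wise independent fair bits changes the acceptance probability by at most $\varepsilon$, for some $r=O((\log(S/\varepsilon))^{c'})$. Again $c'$ depends only on the depth.

**(T4)** (See [7, §1.2] and [14].) Let $\mathrm{BIT}(i,x)$ say that the binary digit of $x$ with weight $2^i$ is $1$. The structures $([N],<,\mathrm{BIT})$ and $\mathcal A_N=([N],<,+,\times)$ are first-order interdefinable. For fixed $e$, the structure $\mathcal A_{N^e}$ is definable in $\mathcal A_N$ on $e$-tuples of base-$N$ digits.

"Definable" always means definable by one formula, independent of the size of the structure. The next lemma is also standard. Part (a) is Nepomnjaščiĭ's argument [11], and for (b) see [5, 6].

**Lemma 5.** The following hold in any expansion of $\mathcal A_N$.

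(a) Consider a deterministic machine whose read-only input is a fixed number of binary integers at most $N$. Suppose it uses time $(\log N)^{O(1)}$ and work space $O(\sqrt{\log N})$. It may query definable relations at its inputs and at numbers on its work tape. Then the relation it decides is definable.

(b) For fixed $h$ and definable $X\subseteq[N]$, the relation "$|X|=i$ and $i\le(\log N)^h$" is definable.

*Proof.* (a) A configuration has $O(\sqrt{\log N})$ bits, and the one-step relation is definable using BIT. Put $b=\lceil\sqrt{\log N}\rceil$. A list of $b+1$ configurations fits into a fixed tuple of numbers. By quantifying over such a list and checking consecutive entries, we define reachability in $b\tau$ steps from reachability in $\tau$ steps. A bounded number of iterations suffices.

(b) Assert that some modulus $M\le(\log N)^{2h+2}$ is injective on $X$ and that $X$ occupies exactly $i$ residues. The residues can be counted by (a). If $|X|\le(\log N)^h$, the product of the positive differences of pairs in $X$ is at most $2^{(\log N)^{2h+1}}$. Since $\operatorname{lcm}(1,\dots,M)\ge2^M$ for $M\ge7$, a suitable modulus exists for large $N$. Bounded $N$ can be treated separately. ∎

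## 3. Necessity in Theorem 1

Define $\rho$ by $\rho e^\rho=n/2$, so that $\rho=(1+o(1))\ln n$. We use two further models, each with $m$ central vertices.

* In $U(m,s,K)$, each of $s$ side vertices independently chooses one of $K$ blocks uniformly.
* In $H(m,K)$, there are $K$ blocks with independent $\mathrm{Poisson}(\rho)$ sizes.

Blocks may be empty. Put $H_n=H(\lfloor n/2\rfloor,\lfloor e^\rho\rfloor)$.

**Lemma 6.** Fix $\varphi$. For every sufficiently large constant $k$, the following hold with $\delta=(\ln n)^{-k}$.

(a) Uniformly for $m,s=(1+O(\delta))n/2$ and $K=(1+O(\delta))e^\rho$,
$$\Pr(U(m,s,K)\models\varphi)=\Pr(H_n\models\varphi)+o(1).$$

(b) Uniformly for $|n'-n|\le\delta n$,
$$\Pr(G_{n'}\models\varphi)=\Pr(H_n\models\varphi)+o(1).$$

*Proof.* (a) Let $F(i)$ be the probability of $\varphi$ in one of the models $U(i,s,K)$, $U(m,i,K)$ or $H(m,i)$. Take $i$ in the range stated for that parameter, so $i\ge\sqrt n$.

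Sample the model with parameter $2i$, and let $V$ be its vertex set. Call its $2i$ central vertices, side vertices or blocks, respectively, *units*. For $\xi\in\{0,1\}^{2i}$, let $f(\xi)$ be the truth value of $\varphi$ after deleting the units whose bit is $0$. Averaging over the graph gives $\mathbb Ef(\xi)=F(|\xi|)$.

For a fixed graph, replacing quantifiers by AND and OR gates shows that $f$ has a circuit of bounded depth and size $|V|^{O(1)}$. Since $\mathbb E|V|=O(n)$, we have $\mathbb E(\log|V|)^c=O((\ln n)^c)$. Averaging (T2) therefore gives
$$2i\;\mathbb E|F(Z+1)-F(Z)|=O((\ln n)^c),\qquad Z\sim\mathrm{Bin}(2i-1,1/2).$$
Each integer in $[i,i+\sqrt i]$ is taken by $Z$ with probability $\Omega(i^{-1/2})$. Hence $F$ varies by $O(i^{-1/2}(\ln n)^c)$ on this interval. By chaining such intervals, changing $i$ by a factor $1+O(\delta)$ changes $F$ by $O(\delta(\ln n)^c)$. This is $o(1)$ if $k>c$.

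Now make three changes to $U(m,s,K)$. First replace $m$ by $\lfloor n/2\rfloor$. Next replace $s$ by a $\mathrm{Poisson}(K\rho)$ variable, which is $(1+O(\delta))n/2$ whp. The resulting graph is $H(\lfloor n/2\rfloor,K)$. Finally replace $K$ by $\lfloor e^\rho\rfloor$. Each change costs $o(1)$.

(b) By (T1), whp the numbers $m,s$ of central and side vertices of $G_{n'}$ are as in (a). We generate the partition by Stam's method [17]. Choose $K$ with $\Pr(K=i)=i^s/(e\,i!\,B_s)$, and throw the $s$ vertices independently into $K$ blocks. The result is uniform, since a partition with $b$ parts has probability $\sum_{i\ge b}1/(eB_s(i-b)!)=1/B_s$.

Let $K_0\ln K_0=s$, so that $K_0=(1+O(\delta))e^\rho$. The weights $w_i=i^s/i!$ satisfy
$$\frac s{i+1}-\ln(i+1)\le\ln\frac{w_{i+1}}{w_i}\le\frac si-\ln i.$$
For large $n$, the middle term is at most $-\delta$ if $i\ge(1+\delta)K_0$, and at least $\delta$ if $i+1\le(1-\delta)K_0$. Hence
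$$\Pr(|K-K_0|>2\delta K_0)=O(\delta^{-1}e^{-\delta^2K_0})=o(1).$$
Now apply (a). ∎

Let $\bar\varphi$ be the sentence saying that the complement satisfies $\varphi$. By (T1) and Lemma 6, for large $k$ and uniformly for $|n'-n|\le\delta n$,
$$p_{n'}(\varphi)=\tfrac12\Pr(H_n\models\varphi)+\tfrac12\Pr(H_n\models\bar\varphi)+o(1).\tag{1}$$
Thus $(p_n(\varphi))$ is slow.

We next show that it is simulable. For $1\le x<n$, an approximation $\Lambda(x)$ of $\ln x$ with error at most $\delta$ can be computed from the length and the leading $O(\log\log n)$ binary digits of $x$. This takes polylogarithmic time and space $(\log\log n)^{O(1)}$, so $\Lambda$ is definable in $\mathcal A_n$. The least $K$ with $K\Lambda(K)\ge n/2$ is therefore definable, and it equals $(1+O(\delta))e^\rho$.

Given a random ternary relation $R$, define a graph on $[n]$ as follows.

* The first $m=\lfloor n/2\rfloor$ vertices are central.
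* A central vertex $u$ and a side vertex $v$ are adjacent if $R(0,u,v)$ holds.
* The block of $v$ is the residue modulo $K$ of the integer with binary digits $R(1,v,i)$, $i<3\lceil\log n\rceil$.

This graph is within total variation distance $O(nK/n^3)=o(1)$ of $U(m,n-m,K)$. Complement it if $R(2,0,0)$ holds. By Lemma 6(a) and (1), the result satisfies $\varphi$ with probability $p_n(\varphi)+o(1)$. The construction is first-order, so necessity is proved.

## 4. Typical properties of $H_n$

From now on we work in $H_n$, and $m=\lfloor n/2\rfloor$. The *trace* of a vertex on a set is its set of neighbours in that set.

Whp $H_n$ has at most $2n$ vertices. The number $Y_t$ of blocks of size $t$ is binomial with mean $(1+o(1))\rho^t/t!$. So, for any $t=t(n)$ for which this mean tends to infinity, whp
$$Y_t=(1+o(1))\rho^t/t!.\tag{2}$$
In particular, if $t=(1+o(1))\log n$, then Stirling's formula gives, whp,
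$$Y_t=n^{\kappa+o(1)},\qquad\kappa=\frac{1+\ln\ln2}{\ln2}=0.913\ldots\tag{3}$$

Whp the following extension properties hold.

**(E1)** If $X$ is a set of at most three side vertices, every subset of $X$ is the trace of at least four central vertices.

**(E2)** If $X$ is a set of at most three central vertices and $X_1,X_2\subseteq X$, there are at least four blocks of size two whose vertices have traces $X_1$ and $X_2$ on $X$.

Indeed, condition on typical block sizes, so that $Y_2=\Omega(\ln^2n)$. There are $O(n^3)$ requirements, and each fails with probability at most $e^{-\Omega(\ln^2n)}$.

The neighbourhood of a side vertex is covered by two cliques. Under (E2), a vertex is therefore central if and only if it has three pairwise non-adjacent neighbours, as observed in [10]. So $C$ is definable, and each non-empty block is definable from any one of its vertices.

Let $\sigma$ be the depth-3 sentence "some vertex has a clique as its neighbourhood". Whp it holds in $H_n$, because $Y_1>0$. Whp it fails in the complement, because by (E1) and (E2) every vertex of $H_n$ has two adjacent non-neighbours. For any sentence $\theta$, put
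$$\theta^*=(\sigma\wedge\theta)\vee(\neg\sigma\wedge\bar\theta).$$
Then (1) gives
$$p_n(\theta^*)=\Pr(H_n\models\theta)+o(1).\tag{4}$$

## 5. Sufficiency in Theorem 1

Let $(a_n)$ be slow with exponent $k$, and simulable using $d$ and $\psi$. Write
$$\beta_n=\Pr((\mathcal A_n,R)\models\psi)=a_n+o(1).$$
By (4), it suffices to find $\theta$ with $\Pr(H_n\models\theta)=a_n+o(1)$.

### 5.1. Arithmetic of polynomial size

A *candidate* consists of distinct non-empty blocks $Q,Q',Q'',A_1,\dots,A_{20}$, central vertices $z',z''$, and a side vertex $w$ outside these blocks. It is specified by a fixed number of vertices. Let $B$ be the set of central vertices adjacent to all of $Q$, and put
$$j=|B|,\qquad L=2^j,\qquad N=2^L,\qquad W=N^{20}.$$

Let $\mathcal F'$ be the family of traces on $B$ of the neighbours of $z'$ in $Q'$. Define $\mathcal F''$ in the same way from $z''$ and $Q''$. For $b,b'\in B$, write $b<b'$ if some member of $\mathcal F'$ contains $b$ but not $b'$. Write $\mathrm{BIT}(b,b')$ if $b<b'$ and $\{b,b'\}\in\mathcal F''$. Consider these conditions.

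**(F1)** $j\ge1$ and $(B,<,\mathrm{BIT})\cong([j],<,\mathrm{BIT})$.

**(F2)** For each $i$, every subset of $B$ is the trace of exactly one vertex of $A_i$.

**(F3)** Every subset of $A_1$ is the trace of a central vertex.

**(F4)** The vertices of $C\setminus B$ have distinct traces on $A_1\cup\dots\cup A_{20}$.

These conditions are first-order. For (F1), say that $<$ is a linear order, that its least element has no binary digit equal to $1$, and that successors obey the binary increment rule. For (F2) and (F3), note that a non-empty family of subsets of a finite set is the whole power set exactly when it is closed under adding or deleting one element.

Suppose $([r],<,\mathrm{BIT})$ is interpreted in the graph, and all subsets of $[r]$ are represented, with definable membership. Identify $X\subseteq[r]$ with $\sum_{i\in X}2^i$. Then $X<X'$ if and only if the largest element of $X\triangle X'$ lies in $X'$. Also, $\mathrm{BIT}(X,X')$ holds if and only if $X=\{b:\mathrm{BIT}(b,i)\}$ for some $i\in X'$. This interprets $([2^r],<,\mathrm{BIT})$.

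Under (F1)–(F3) we can apply this step twice. Each $A_i$ becomes a copy of $[L]$. The central vertices, modulo equality of traces on $A_1$, become a copy of $[N]$. By (T4), we have interpreted $\mathcal A_{N^e}$ for every fixed $e$.

The traces of $x\in C\setminus B$ on $A_1,\dots,A_{20}$ are the base-$N$ digits of a number $\nu(x)\in[W]$, the *name* of $x$. The map $\nu$ is definable. Conditions (F3) and (F4) imply
$$N\le m\quad\text{and}\quad m-j\le W.\tag{5}$$
Hence $L=\Theta(\log n)$ and $j=O(\log\log n)$, with absolute constants.

List $C\setminus B$ as $x_1,x_2,\dots$ in increasing order of names. By Lemma 5(b), for each fixed $h$ the map $i\mapsto x_i$ is definable for $i\le L^h$. So the following condition is also first-order.

**(F5)** The vertices in blocks of size one have distinct traces on $\{x_1,\dots,x_L\}$.

A **frame** is a candidate satisfying (F1)–(F5).

**Lemma 7.** Whp a frame exists.

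*Proof.* Choose $j$ so that $L=2^j$ satisfies $\rho/4<L\le\rho/2$. Then $2^{L+1}\le\sqrt n$ for large $n$. Choose $t$ with $1\le m2^{-t}<2$. Condition on block sizes satisfying (2) for the four distinct sizes $t,L+1,L,1$. We expose edges in stages.

*The set $B$.* A block of size $t$ has exactly $j$ common central neighbours with probability
$$\binom mj2^{-tj}(1-2^{-t})^{m-j}\ge j^{-j}e^{-3}=n^{-o(1)}.$$
These events are independent for different blocks. By (3), whp some block $Q$ succeeds. Fix it, and fix a bijection between $B$ and $[j]$.

*Condition (F1).* We want $\mathcal F'$ to consist of the non-empty initial segments of $[j]$, and $\mathcal F''$ of the pairs $\{b,b'\}$ with $\mathrm{BIT}(b,b')$. This suffices because $\mathrm{BIT}(b,b')$ implies $b<b'$. Each family has at most $j^2\le L$ members.

There are $n^{\Omega(1)}$ blocks of size $L+1$. Reserve half of them for each family, and expose their edges to $B$. The first $|\mathcal F'|$ vertices of a block have the members of $\mathcal F'$ as their traces with probability at least $2^{-j^3}=n^{-o(1)}$. So whp there is such a block $Q'$. Now expose its remaining edges. Each vertex of $C\setminus B$ has exactly those first vertices as its trace on $Q'$ with probability $2^{-L-1}\ge n^{-1/2}$. So whp a suitable $z'$ exists. Find $Q''$ and $z''$ in the same way.

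*Condition (F2).* Expose the edges between $B$ and the blocks of size $L$. Each such block satisfies (F2) with probability $L!/L^L$. The number of successes is binomial with mean $(1+o(1))(\rho/L)^L\to\infty$. So whp we can choose $A_1,\dots,A_{20}$.

*Conditions (F3)–(F5).* Expose the edges between the $A_i$ and $C\setminus B$. Condition (F3) fails with probability at most $2^L(1-2^{-L})^{m-j}=o(1)$. Condition (F4) fails with probability at most $n^22^{-20L}\le n^22^{-5\rho}=o(1)$. The edges at blocks of size one are still unexposed, so (F5) fails with probability $O(\rho^22^{-L})=o(1)$.

Finally, let $w$ be any side vertex outside the chosen blocks. ∎

### 5.2. Every frame estimates $a_n$

Let $g\ge2$ be an integer constant, chosen below. Put $h=\max(2g+4,\,3k+3)$ and $T=L^h$. Given a frame, define
$$\hat n=\left\lfloor\frac{2TW}{\nu(x_T)+1}\right\rfloor .$$
For large $n$ we have $1\le\hat n<N^{21}$. We estimate $\beta_{\hat n}$ by sampling, using Nisan's generator [12] to produce the random relations.

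Let $q$ be the least prime that is at least $L^g$. Then $q\le2L^g$, so $L^3q^2\le T$. Consider the $T$ bits recording whether $w\sim x_i$, for $1\le i\le T$. Cut the first $L^3q^2$ of them into arrays
$$Z_e:\mathbb F_q^2\to\{0,1\},\qquad e\in[L^3].$$
Write each tuple $u\in[\hat n]^d$ with $\ell=21dL$ binary digits. Let $f_u\in\mathbb F_q[X]$ be the polynomial of degree less than $\ell$ with these digits as coefficients. Define
$$R_e(u)=\sum_{a\in\mathbb F_q}Z_e(a,f_u(a))\bmod2,
\qquad
\hat a=\frac{|\{e\in[L^3]:(\mathcal A_{\hat n},R_e)\models\psi\}|}{L^3}.$$

By Horner's rule, $R_e(u)$ is computable in time $L^{O(1)}$ and work space $O(\log L)$, with queries to the definable set $\{i\le T:w\sim x_i\}$. By Lemma 5, $R_e(u)$ is definable as a relation of $e$ and $u$. Hence the integer $L^3\hat a$ is definable from the frame.

Suppose $Z_e$ is uniformly random. The graphs of two distinct polynomials $f_u$ share fewer than $\ell$ points. Among any $\lfloor q/\ell\rfloor$ of these graphs, each therefore has a point lying on none of the others. So the bits $R_e(u)$ are fair and $\lfloor q/\ell\rfloor$-wise independent.

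The truth of $\psi$ in $(\mathcal A_{\hat n},R)$ is computed from $R$ by a circuit of bounded depth and size $2^{O(L)}$, with constants independent of $g$. By (T3), we can choose $g$ so that, for large $L$, every fixed $\hat n<N^{21}$ and uniform $Z_e$,
$$\big|\Pr((\mathcal A_{\hat n},R_e)\models\psi)-\beta_{\hat n}\big|\le1/L.\tag{6}$$

**Lemma 8.** There is a deterministic sequence $\varepsilon_n\to0$ such that whp every frame satisfies $|\hat a-a_n|\le\varepsilon_n$.

*Proof.* Condition on block sizes for which the graph has at most $2n$ vertices. There are $n^{O(1)}$ candidates. Fix one. Expose the edges at $Q,Q',Q''$, and then the edges between $B$ and the $A_i$. This determines whether (F1), (F2) and (5) hold. If one of them fails, the candidate is not a frame.

Otherwise, the names of the $m'=m-j$ vertices of $C\setminus B$ are independent and uniform in $[W]$. We do not condition on (F3)–(F5). Instead, we break ties between names by a fixed rule, so that $x_i$, $\hat n$ and $\hat a$ are always defined.

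Put $\eta=T^{-1/3}$ and $u_\pm=\lceil(1\pm\eta)TW/m'\rceil$. Since $m'\le W$, the number of names below $u_\pm$ is binomial with mean $(1\pm\eta)T+O(1)$. By Chernoff's bound,
$$u_-\le\nu(x_T)<u_+$$
except with probability $e^{-\Omega(T^{1/3})}\le e^{-\Omega(L^2)}$. On this event $\hat n=(1+O(\eta))n$, and $\eta=O((\ln n)^{-k-1})$. Slowness then gives
$$\beta_{\hat n}=a_{\hat n}+o(1)=a_n+o(1),$$
uniformly over candidates.

Now condition on all the names. The edges at $w$ are still unexposed, so the arrays $Z_e$ are independent and uniform. By (6) and Hoeffding's inequality,
$$|\hat a-\beta_{\hat n}|\le L^{-1}+L^{-1/2}$$
except with probability at most $2e^{-2L^2}$.

Both failure probabilities are $n^{-\omega(1)}$. A union bound over the candidates completes the proof. ∎

### 5.3. A random number common to all frames

Let $b(y)\ge1$ be the number of binary digits of $y$, and put
$$\zeta(y)=\frac{y\bmod b(y)}{b(y)}.$$

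**Lemma 9.** Uniformly for $a\in[0,1]$, we have $\Pr(\zeta(Y_1)<a)=a+o(1)$.

*Proof.* The variable $Y_1$ is binomial with mean and variance $(1+o(1))\rho$. Its mass function is unimodal, with maximum $O(\rho^{-1/2})$. Whp it lies in $J=[\rho/2,2\rho]$.

An integer interval $I\subseteq J$ splits into at most three intervals on which $b(y)$ is constant, and $b(y)=\Theta(\log\rho)$. Hence
$$|\{y\in I:\zeta(y)<a\}|=a|I|+O(|I|/\log\rho+\log\rho).$$
By unimodality, the sets $I_\tau=\{y\in J:\Pr(Y_1=y)>\tau\}$ are intervals. Apply the estimate to $I_\tau$, and integrate over $\tau$ from $0$ to the maximum mass. This gives
$$\Pr(\zeta(Y_1)<a,\ Y_1\in J)=a\Pr(Y_1\in J)+O\Big(\frac1{\log\rho}+\frac{\log\rho}{\sqrt\rho}\Big).\qquad∎$$

Whp $Y_1\le2\rho$, which is at most $L^2$ for every frame. By (F5), a frame maps the blocks of size one injectively onto a definable subset of $[N]$. By Lemma 5(b), it therefore defines the number $Y_1$. So there is a sentence $\theta$ that whp expresses

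> there is a frame for which $\zeta(Y_1)<\hat a$.

By Lemmas 7 and 8, whp
$$\zeta(Y_1)<a_n-\varepsilon_n\ \Longrightarrow\ H_n\models\theta\ \Longrightarrow\ \zeta(Y_1)<a_n+\varepsilon_n .$$
Lemma 9 gives $\Pr(H_n\models\theta)=a_n+o(1)$. By (4), this proves Theorem 1. ∎

## 6. Proofs of the corollaries

Suppose $a_n$ can be computed to within $o(1)$ from the binary expansion of $n$, in time $(\log n)^{O(1)}$ and work space $O(\sqrt{\log n})$. Then $(a_n)$ is simulable. To see this, put $b=\lfloor\log\log n\rfloor$. By Lemma 5(a), an integer $M_n$ with $M_n/2^b=a_n+o(1)$ is definable in $\mathcal A_n$. Let $\psi$ say that the number with binary digits $R(0),\dots,R(b-1)$ is less than $M_n$.

**Proof of Corollary 2.** The sequence $(p_n(\varphi))$ is a computable sequence of rationals. It is slow, so consecutive differences tend to $0$. Its limit points therefore fill the interval between its lower and upper limits.

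Conversely, let $(r_i)$ be given. Insert $i$ equally spaced terms between $r_i$ and $r_{i+1}$. This preserves the lower and upper limits, so we may assume $r_{i+1}-r_i\to0$.

Take a Turing machine that prints $r_1,r_2,\dots$, completing at most one term per step. Let $a_n$ be the last term completed within $\lfloor\log\log n\rfloor$ steps, or $0$ if there is none. This sequence is simulable by the observation above. For large $n$ and $n/2\le n'\le2n$, the terms $a_n$ and $a_{n'}$ are equal or consecutive terms of $(r_i)$. So $(a_n)$ is slow. It runs through all the $r_i$ in order, and hence has the same limit points. Apply Theorem 1. ∎

**Proof of Corollary 3.** The converse statement is slowness. For the first statement, take
$$a_n=\sin^2\big((\ln n)^{k+2}\big).$$
The phase has derivative $(k+2)(\ln n)^{k+1}/n$. It changes by $o(1)$ over a window of length $n/(\ln n)^{k+2}$, so $(a_n)$ is slow. Over a window of length $n/(\ln n)^k$ it increases by $\Omega(\ln n)$, in steps of size $o(1)$. So $a_n$ comes within $o(1)$ of both $0$ and $1$ there.

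Computing $a_n$ to within $o(1)$ requires only the length and the leading $O(\log\log n)$ digits of $n$, followed by $(\log\log n)^{O(1)}$ bit operations. So $(a_n)$ is simulable, and Theorem 1 applies. ∎

## 7. Proof of Theorem 4

We work in $H_n$, and use (E1) and (E2) to interpret formulas. Put $\lambda_t=m2^{-t}$.

### 7.1. Depth three

By the Ehrenfeucht–Fraïssé characterisation, the depth-3 theory of a graph is determined by the set of depth-2 types of its vertices. The depth-2 type of $v$ is determined by the set of depth-1 types of the pairs $(v,u)$ with $u\ne v$. Such a type records whether $u\sim v$, and which traces on $\{u,v\}$ occur among the other vertices.

By (E1) and (E2), all four traces occur, with one exception. If $v$ lies in a block $Q$ and $u$ is central, the trace $\{v\}$ is missing exactly when $u$ is adjacent to all of $Q\setminus\{v\}$. Write $v\to u$ in this case.

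So a pair type consists of a sign, $+$ for adjacent and $-$ for non-adjacent, and one of the symbols $\to$, $\leftarrow$, $0$. The types of the pairs $(v,u)$ are as follows.

* If $v$ is central, they are $(+,0),(-,0),(+,\leftarrow),(-,\leftarrow)$, by (E2).
* If $v$ forms a block of size one, they are $(-,0),(+,\to),(-,\to)$.
* If $v$ lies in a larger block $Q$, then $(+,0)$ and $(-,0)$ occur. The type $(+,\to)$ occurs if and only if some central vertex has trace $Q$ on $Q$. The type $(-,\to)$ occurs if and only if some central vertex has trace $Q\setminus\{v\}$ on $Q$.

Whp the first two cases both occur. The third case has four subcases. Choose $t$ with $1\le\lambda_t<2$, and mark a vertex $v$ in each block of size $t$. The numbers of central vertices with the two relevant traces are asymptotically independent Poisson variables of mean $\lambda_t$. So each subcase has probability bounded away from $0$, independently for different blocks. By (3), whp all four occur.

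Thus the set of depth-2 types is whp one fixed set, and every sentence of depth at most $3$ has limit $0$ or $1$ in $H_n$. By (1), its limit in $P_n$ is $0$, $1/2$ or $1$.

### 7.2. Depth four

Define three formulas of depth two:
$$\begin{aligned}
\mathrm{Dom}(y):\quad&\exists x\,\big(x\sim y\wedge\forall w\,(w\sim y\Rightarrow(w=x\vee w\sim x))\big),\\
\mathrm{Cen}(z,y):\quad&\exists x\,\exists w\,\big(x,w,y\text{ are distinct and pairwise non-adjacent}\wedge x\sim z\wedge w\sim z\big),\\
\mathrm{Twin}(z,y):\quad&\exists x\notin\{y,z\}\ \forall w\notin\{x,z\}\ \big(w\sim y\Rightarrow(w\sim x\Leftrightarrow w\sim z)\big).
\end{aligned}$$
The sentence
$$\chi:\quad\exists y\,\Big(\neg\mathrm{Dom}(y)\wedge\forall z\,\big((z\sim y\wedge\mathrm{Cen}(z,y))\Rightarrow\mathrm{Twin}(z,y)\big)\Big)$$
has depth four.

**Claim.** Under (E1) and (E2), $\chi$ holds if and only if there are a block $Q$ and a vertex $y\in Q$ such that:

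(a) no central vertex is adjacent to all of $Q$; and

(b) every central neighbour of $y$ has the same trace on $Q\setminus\{y\}$ as some other central vertex.

*Proof.* Suppose $y$ is central, and take another central vertex $z$. By (E2), $\mathrm{Cen}(z,y)$ holds. However, $\mathrm{Twin}(z,y)$ fails, since (E2) excludes a central witness $x$ and (E1) excludes a side witness. So $y$ does not witness $\chi$.

Now let $y$ lie in a block $Q$. By (E1), a witness for $\mathrm{Dom}(y)$ must be central, so $\neg\mathrm{Dom}(y)$ is equivalent to (a). For $z\in Q\setminus\{y\}$, the formula $\mathrm{Cen}(z,y)$ fails, because both witnesses would lie in the clique $C$. For central $z\sim y$, it holds by (E2). For such $z$, (E1) forces a witness $x$ for $\mathrm{Twin}(z,y)$ to be central. A central $x\neq z$ is a witness exactly when it has the same trace as $z$ on $Q\setminus\{y\}$. ∎

For any fixed $\alpha>0$, there is an infinite sequence of values of $n$, with integers $t=t(n)$, along which
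$$\lambda_t=(\alpha+o(1))\ln n.$$
Indeed, for each large $t$, take the least $n\ge2$ with $\lfloor n/2\rfloor/\ln n\ge\alpha2^t$. Then $t=(1+o(1))\log n$, so (3) applies. Below we condition on typical block sizes.

**Along the sequence for $\alpha=3/4$, whp $\chi$ holds.** Fix a block $Q$ of size $t$ and a vertex $y\in Q$. Property (a) has probability $(1-2^{-t})^m=n^{-3/4+o(1)}$.

Given (a), the traces of the central vertices on $Q$ are independent and uniform among the proper subsets of $Q$. If a central vertex $z$ is adjacent to $y$, its trace on $Q\setminus\{y\}$ is a proper subset of $Q\setminus\{y\}$. Each other central vertex shares this trace with probability $2/(2^t-1)$. So (b) fails with conditional probability at most
$$m(1-2^{1-t})^{m-1}=n^{-1/2+o(1)}.$$
Thus each of $n^{\kappa+o(1)}$ blocks independently succeeds with probability $n^{-3/4+o(1)}$. Since $\kappa>3/4$, whp one does.

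**Along the sequence for $\alpha=19/20$, whp $\chi$ fails.** The expected number of blocks of size at most $t$ satisfying (a) is at most
$$Y_te^{-\lambda_t}+ne^{-2\lambda_t}=n^{\kappa-19/20+o(1)}+n^{-9/10+o(1)}=o(1).$$

Now fix a block $Q$ of size greater than $t$, a vertex $y\in Q$, and a set $X\subseteq Q\setminus\{y\}$ of size $t$. Property (b) fails if some subset of $X$ is the trace on $X$ of exactly one central vertex, and that vertex is adjacent to $y$.

If the number of central vertices were $\mathrm{Poisson}(m)$, this would happen independently for each of the $2^t$ subsets, with probability $\frac12\lambda_te^{-\lambda_t}$. A $\mathrm{Poisson}(m)$ variable equals $m$ with probability $\Omega(m^{-1/2})$. Hence (b) holds with probability at most
$$O(\sqrt m)\exp\big(-\tfrac12me^{-\lambda_t}\big)=\exp\big(-n^{1/20+o(1)}\big).$$
A union bound over $y$ shows that whp $\chi$ fails.

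The sentence $\chi^*$ has depth four. By (4), $p_n(\chi^*)$ tends to $1$ along the first sequence and to $0$ along the second. This proves Theorem 4. ∎

**Remark.** Lemma 6(b) compares $H_n$ directly with $G_n$. Omitting the complementation steps therefore proves all four results for the random unipolar graph $G_n$ as well. In that model, sentences of depth at most three have limit $0$ or $1$.
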